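\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{paralist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\numberwithin{equation}{section}

\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Narrowness and translation-invariant operators on $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Let $1 < p < 2$. We consider the problem whether an operator on $L^p[0,1]$
    has to be narrow, if none of its restrictions to the bands $L^p(A)$ is an
    isomorphic embedding. For $p = 1$ this is a theorem of Rosenthal and for
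    $p = 2$ a theorem of Randrianantoanina.

    We show that the answer is negative for every $1 < p < 2$. A
    translation-invariant counterexample exists on every infinite, compact
    abelian group, and its symbol can be chosen uniformly as close to one as we
    please. On the Cantor group we give an explicit example and determine all
    exponents for which it works. The same example shows that Rosenthal's
    theorem fails in every separable rearrangement-invariant space whose Boyd
    indices are non-trivial and not both equal to two.
\end{abstract}

\subjclass[2020]{Primary 47B38; secondary 43A22, 46E30}
\keywords{Narrow operator; sign-embedding; translation-invariant operator;
          Fourier multiplier; rearrangement-invariant space}
\maketitle

\section{Introduction}

H.\,P.~Rosenthal \cite{Rosenthal} discovered in 1984 the following dichotomy for
an operator $T$ on the real space $L^1[0,1]$. Either $T$ is an isomorphic
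embedding on the band $L^1(A)$ for some set $A$ of positive measure, or one can
find for every measurable set $A$ and every $\varepsilon > 0$ a function $s$
with
\begin{equation*}
    s^2 = \chi_A \quad \text{and} \quad \norm{T(s)} \leq \varepsilon.
\end{equation*}
Operators of the second kind were called \emph{narrow} by A.\,M.~Plichko and
M.\,M.~Popov \cite{PlichkoPopov}, who began their systematic study in 1990. An
account of the theory is given in the monograph \cite{PopovRandrianantoanina}.
Let us say that an operator on $L^p$ is \emph{nowhere bounded below}, if it is
an isomorphic embedding on no non-zero band $L^p(A)$. Narrow operators obviously
have this property, and Rosenthal's theorem is the converse statement for
operators on $L^1[0,1]$.

Is the converse also true for operators on $L^p[0,1]$? For $p > 2$ it is not, as
one sees by composing the inclusion into $L^2[0,1]$ with an embedding of
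$L^2[0,1]$ into $L^p[0,1]$ \cite[Example~1.1]{MPRS}. For $1 < p \leq 2$ the
question goes back to Plichko and Popov (see \cite{Randrianantoanina}) and was
taken up by V.~Mykhaylyuk, M.~Popov, B.~Randrianantoanina, and G.~Schechtman
\cite[Problem~1.6]{MPRS}. The known results point towards a positive answer. If
$1 < p < 2$, a non-narrow operator on $L^p[0,1]$ is an isomorphism on some copy
of $L^p[0,1]$ \cite{JMST,DJS}. The answer is positive, if the functions on which
$T$ is small can be chosen with a common ``gentle'' bound on their tails
\cite[Theorem~C]{MPRS}. Finally, B.~Randrianantoanina \cite{Randrianantoanina}
proved that it is positive for $p = 2$. To our knowledge, the problem has
remained open for every $p$ between $1$ and $2$.

Our setting is taken from S.~L\"ucking's study of rich, translation-invariant
subspaces of $C(G)$ and $L^1(G)$ for a compact abelian group $G$
\cite{Luecking}. He deals with the variant of narrowness that belongs to the
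Daugavet property. His guiding observation is that in an invariant situation one
test function concentrated near the identity is enough, because it can be
translated to the place where it is needed
\cite[Corollary~4.5 and Theorem~6.4]{Luecking}. A condition on all open or all
Borel sets becomes in this way a condition on the dual group. We will apply
a similar principle to both properties in Rosenthal's dichotomy. It turns out that
they correspond to one and the same condition, which has to be read in $L^2(G)$
for narrowness and in $L^p(G)$ for being nowhere bounded below.

This brings in the fact that the spectrum of a multiplier may depend on $p$.
S.~Igari \cite{Igari} showed for $p \neq 2$ that there are measures with
$\hat\mu \geq 1$ which do not act invertibly on $L^p(G)$, and M.~Zafran
\cite{Zafran} found multipliers with unexpected spectrum among those vanishing
at infinity. Our building blocks are explicit instances of Igari's phenomenon.
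His measures themselves do not solve the problem, since convolution with such a
measure is always bounded below on some band.

We are going to prove that the answer is negative for all $1 < p < 2$, so that
Rosenthal's characterization holds precisely for $p = 1$ and $p = 2$
(Corollary~\ref{CorollarySolution}). The operator is an explicit Walsh
multiplier, and its verification needs only Section~\ref{SectionPreliminaries},
Proposition~\ref{PropositionLocalization}, and Section~\ref{SectionProducts}. We
will then construct on every infinite, compact abelian group and for every
$\varepsilon > 0$ a translation-invariant operator that is nowhere bounded below
on $L^p(G)$ although $\norm{T(s)}_p \geq (1 - \varepsilon)\norm{s}_p$ for all
$\{-1,0,1\}$-valued functions $s$ (Theorem~\ref{TheoremAllGroups}). At the end
we will extend the negative answer to rearrangement-invariant spaces
(Theorem~\ref{TheoremRI}).

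\section{Preliminaries}
\label{SectionPreliminaries}

Throughout, $G$ is an infinite, compact abelian group, written additively, with
identity $e_G$, Haar probability measure $m$, and dual group $\varGamma$, written
multiplicatively. The unit circle is denoted by $\mathbb T$. For the basic facts
of harmonic analysis we refer to \cite{Rudin}. Unless stated otherwise, functions
are complex-valued, $1 < p < \infty$, and $p'$ is the conjugate exponent. We put
$f_x(y) = f(y - x)$, write $L^p(A)$ for the space of all $f \in L^p(G)$ that
vanish outside a Borel set $A$, and write $\norm{T}_p$ for the norm of an
operator on $L^p(G)$.
\begin{definition}
    A \emph{sign} on $A$ is a measurable function $s$ with $s^2 = \chi_A$. Let
    $T$ be an operator on $L^p(G)$.
    \begin{enumerate}[\upshape(a)]
        \item $T$ is \emph{narrow}, if for every Borel set $A$ and every
            $\varepsilon > 0$ there is a sign $s$ on $A$ with
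            $\norm{T(s)}_p \leq \varepsilon$.
        \item $T$ is \emph{nowhere bounded below}, if for every Borel set $A$
            with $m(A) > 0$ and every $\varepsilon > 0$ there is a non-zero
            $f \in L^p(A)$ with $\norm{T(f)}_p \leq \varepsilon \norm{f}_p$.
    \end{enumerate}
\end{definition}
Requiring signs of mean zero in (a) leads to the same class of operators
\cite[p.~54]{PlichkoPopov}. We call $T$ \emph{real}, if it maps real-valued
functions to real-valued functions. For a real operator, the function $f$ in (b)
can be chosen real-valued: pass to that one of $\Re f$ and $\Im f$ which has the
larger norm. All our examples will be real, so they serve for both scalar
fields.

A function $\varphi : \varGamma \rightarrow \mathbb C$ is an
\emph{$L^p$-multiplier}, if $T_\varphi(\gamma) = \varphi(\gamma)\gamma$ extends
to a bounded operator on $L^p(G)$. This operator commutes with translations and
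multiplies Fourier transforms by its \emph{symbol} $\varphi$. It is real, if
$\varphi$ is real-valued and \emph{even}, i.e.,
$\varphi(\overline\gamma) = \varphi(\gamma)$. The operator
$T_{\overline\varphi}$ is the adjoint of $T_\varphi$ and also equals
$JT_\varphi J$, where $J(f)(x) = \overline{f(-x)}$. Hence
\begin{equation}
    \label{EquDuality}
    \sup|\varphi| = \norm{T_\varphi}_2 \leq \norm{T_\varphi}_p
    = \norm{T_{\overline\varphi}}_p = \norm{T_\varphi}_{p'}.
\end{equation}
\begin{lem}
    \label{LemmaSigns}
    If $\varphi$ is an $L^p$-multiplier with $\varphi \geq c > 0$, then
    $\norm{T_\varphi(s)}_p \geq c\norm{s}_p$ for every sign $s$. In particular,
    $T_\varphi$ is not narrow.
    \begin{proof}
        For a sign $s$ on $A$, Parseval's identity and H\"older's inequality
        give
        \begin{equation*}
            c\,m(A) \leq \sum_{\gamma \in \varGamma}
            \varphi(\gamma)|\hat s(\gamma)|^2 = \int_G T_\varphi(s)\,s\,dm
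            \leq \norm{T_\varphi(s)}_p m(A)^{1/p'}. \qedhere
        \end{equation*}
    \end{proof}
\end{lem}
Boundedness of our operators will follow from the Burkholder--Rosenthal
inequality \cite{Burkholder}, \cite[Theorem~2.12]{HallHeyde}.
\begin{prop}
    \label{PropositionBurkholder}
    For $2 \leq q < \infty$ there is a constant $c_q$ with the following
    property. Let $\E_0, \E_1, \dotsc$ be the conditional expectations of a
    filtration of a probability space and let $d_1, \dotsc, d_n \in L^q$
    satisfy $\E_k d_k = d_k$ and $\E_{k-1} d_k = 0$. Then
    \begin{equation*}
        \frac{1}{c_q}\Bigl\lVert \sum_{k=1}^n d_k \Bigr\rVert_q \leq
        \Bigl\lVert \sum_{k=1}^n \E_{k-1}|d_k|^2 \Bigr\rVert_{q/2}^{1/2}
        + \Bigl( \sum_{k=1}^n \norm{d_k}_q^q \Bigr)^{1/q}
        \leq c_q \Bigl\lVert \sum_{k=1}^n d_k \Bigr\rVert_q.
    \end{equation*}
\end{prop}

\section{Localization by translations}

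Much as in \cite{Luecking}, we begin by reducing arbitrary Borel sets to
neighborhoods of $e_G$. Since we have no control over the shape of the test
function, the right translate will be found by averaging.
\begin{prop}
    \label{PropositionLocalization}
    Let $\varphi$ be an $L^p$-multiplier and $T = T_\varphi$. Then the
    following are equivalent:
    \begin{enumerate}[\upshape(i)]
        \item $T$ is nowhere bounded below on $L^p(G)$.
        \item There is no open neighborhood $O$ of $e_G$ such that $T$ is
            bounded below on $L^p(O)$.
        \item For every finite set $F \subset \varGamma$ and every
            $\varepsilon > 0$ there is $u \in L^p(G)$ with $\norm{u}_p = 1$ and
            $\norm{T(\gamma u)}_p < \varepsilon$ for all $\gamma \in F$.
    \end{enumerate}
    The function $u$ in {\upshape(iii)} can be taken to be a trigonometric
    polynomial.
    \begin{proof}
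        The last statement holds by density, and (i) clearly implies (ii).

        Assume (ii) and fix $F$ and $\delta > 0$. Choose $O$ such that
        $|\gamma - 1| \leq \delta$ on $O$ for all $\gamma \in F$, and a
        normalized $u \in L^p(O)$ with $\norm{T(u)}_p \leq \delta$. Then
        $\norm{T(\gamma u)}_p \leq (1 + \norm{T}_p)\delta$ for $\gamma \in F$.
        This proves (iii).

        Assume (iii) and fix a Borel set $A$ with $m(A) > 0$ and $\delta > 0$.
        Pick a trigonometric polynomial $h = \sum_{\gamma \in F} a_\gamma\gamma$
        with $\norm{\chi_A - h}_p \leq \delta$, and then a trigonometric
        polynomial $u$ with $\norm{u}_p = 1$ and
        $\sum_{\gamma \in F}|a_\gamma|\norm{T(\gamma u)}_p \leq \delta$. Since
        $\gamma u_x = \gamma(x)(\gamma u)_x$ and $T$ commutes with translations,
        \begin{equation*}
            \norm{T(hu_x)}_p \leq \delta \quad (x \in G).
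        \end{equation*}
        By Fubini's theorem, $\int_G \norm{gu_x}_p^p\,dm(x) = \norm{g}_p^p$ for
        every $g \in L^p(G)$. With $c = \delta(2/m(A))^{1/p}$ we therefore have
        \begin{equation*}
            \int_G \bigl( \delta^p + \norm{(\chi_A - h)u_x}_p^p \bigr)\,dm(x)
            \leq 2\delta^p = c^p \int_G \norm{\chi_A u_x}_p^p\,dm(x).
        \end{equation*}
        So there is $x \in G$ such that $f = \chi_A u_x$ satisfies
        $\delta^p + \norm{(\chi_A - h)u_x}_p^p \leq c^p\norm{f}_p^p$. This
        function is a non-zero element of $L^p(A)$ and
        \begin{equation*}
            \norm{T(f)}_p \leq \delta + \norm{T}_p\norm{(\chi_A - h)u_x}_p
            \leq c\,(1 + \norm{T}_p)\norm{f}_p.
        \end{equation*}
        As $c$ tends to zero with $\delta$, we obtain (i).
    \end{proof}
\end{prop}
The rest of this section is not needed for the counterexamples, but it shows
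where one has to look for them and which improvements are impossible.
Narrowness can be read off from the modulus of the symbol. The correction step
in the following proof resembles the one in
\cite[Theorem~4.12]{Luecking}.
\begin{prop}
    \label{PropositionNarrowMultiplier}
    Let $\varphi$ be an $L^p$-multiplier such that $T = T_\varphi$ is real. Then
    $T$ is narrow on $L^p(G)$ if and only if for every finite set
    $F \subset \varGamma$ and every $\varepsilon > 0$ there is
    $\eta \in \varGamma$ with $|\varphi(\gamma\eta)| \leq \varepsilon$ for all
    $\gamma \in F$.
    \begin{proof}
        Let $T$ be narrow. By \eqref{EquDuality}, every sign $s$ satisfies
        \begin{equation*}
            \norm{T(s)}_2^2 \leq \norm{T(s)}_p\norm{T(s)}_{p'}
            \leq \norm{T}_p\norm{T(s)}_p.
        \end{equation*}
        Hence $T$ is nowhere bounded below on $L^2(G)$, and
        Proposition~\ref{PropositionLocalization} yields $u$ with
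        $\norm{u}_2 = 1$ and
        \begin{equation*}
            \sum_{\eta \in \varGamma} |\hat u(\eta)|^2
            \sum_{\gamma \in F} |\varphi(\gamma\eta)|^2
            = \sum_{\gamma \in F} \norm{T(\gamma u)}_2^2 \leq \varepsilon^2.
        \end{equation*}
        So the inner sum is at most $\varepsilon^2$ for some $\eta$.

        Suppose conversely that $\varphi$ meets the condition. Approximating by
        trigonometric polynomials, we see that
        $\inf_{\eta \in \varGamma}\norm{T(h\eta)}_p = 0$ for every
        $h \in L^p(G)$. Fix a Borel set $A$ and $n \in \mathbb N$. Starting with
        $f_0 = 0$, we construct real-valued functions $f_k$ with
        $|f_k| \leq \chi_A$. Given $f_k$, set $h_k = \chi_A - |f_k|$ and choose
        $\eta$ with $\norm{T(h_k\eta)}_p \leq n^{-2}$. One of the functions
        $g \in \{\pm\Re\eta, \pm\Im\eta\}$ satisfies
        $\norm{h_kg}_2^2 \geq \frac12\norm{h_k}_2^2$ and
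        $\int_G f_kh_kg\,dm \geq 0$. Put $f_{k+1} = f_k + h_kg$. Then
        $|f_{k+1}| \leq \chi_A$ and, because $T$ is real,
        \begin{equation*}
            \norm{T(f_{k+1} - f_k)}_p \leq n^{-2}, \qquad
            \norm{f_{k+1}}_2^2 \geq \norm{f_k}_2^2 + \tfrac12\norm{h_k}_2^2.
        \end{equation*}
        Thus $\norm{h_k}_2^2 \leq 2/n$ for some $k < n$. If $s$ is a sign on $A$
        with $sf_k = |f_k|$, then $|s - f_k| = h_k \leq 1$ and
        $\norm{T(s)}_p \leq 1/n + \norm{T}_p(2/n)^{1/\max\{p,2\}}$. This bound
        tends to zero.
    \end{proof}
\end{prop}
\begin{cor}
    \label{CorollaryLimits}
    Let $p \neq 2$ and let $\varphi$ be an $L^p$-multiplier such that
    $T = T_\varphi$ is real and not narrow.
    \begin{enumerate}[\upshape(a)]
        \item For every $q$ sufficiently close to $2$, the operator $T$ is
            bounded below on $L^q(O)$ for some open neighborhood $O$ of $e_G$.
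        \item If $T$ is a projection, the same is true for $q = p$.
    \end{enumerate}
    \begin{proof}
        Put $\varphi_\gamma(\eta) = \varphi(\gamma\eta)$, so that
        $T_{\varphi_\gamma}(u) = \overline\gamma\,T(\gamma u)$. By
        Proposition~\ref{PropositionNarrowMultiplier}, there are a finite set
        $F$ and $C > c > 0$ such that
        $\psi = \sum_{\gamma \in F}|\varphi_\gamma|^2$ lies between $c$ and $C$.
        It suffices to write $\Id = \sum_{\gamma \in F}S_\gamma
        T_{\varphi_\gamma}$ with bounded operators $S_\gamma$ on $L^q(G)$,
        because this rules out condition (iii) of
        Proposition~\ref{PropositionLocalization}.

        The operator $\Id - C^{-1}T_\psi$ is bounded on $L^p(G)$ and $L^{p'}(G)$
        and has norm less than one on $L^2(G)$. By the Riesz--Thorin theorem,
        it has norm less than one on $L^q(G)$ for $q$ near $2$. For these $q$,
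        the operator $T_\psi = \sum_{\gamma \in F}
        T_{\overline{\varphi_\gamma}}T_{\varphi_\gamma}$ is invertible, and (a)
        follows. In case (b), $\varphi$ takes only the values $0$ and $1$. Hence
        $\prod_{\gamma \in F}(\Id - T_{\varphi_\gamma}) = 0$, and we just have
        to expand this product.
    \end{proof}
\end{cor}
Convolution with a measure $\mu$ satisfying $\hat\mu \geq 1$ is no
counterexample either. Indeed, let $W$ be a symmetric open neighborhood of $e_G$
and $g = \chi_W*\chi_W/m(W)$. Then $0 \leq g \leq g(e_G) = 1$ and
$\hat g \geq 0$, so $\int_G g\,d\mu \geq 1$. Shrinking $W$, we get
$\mu(\{e_G\}) \geq 1$. If $|\mu|((O - O) \setminus \{e_G\}) \leq \frac12$, it
follows that $\norm{\chi_O(\mu*f)}_p \geq \frac12\norm{f}_p$ for all
$f \in L^p(O)$. We will therefore add up infinitely many measures that live on
smaller and smaller scales.

\section{Products of compact groups}
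\label{SectionProducts}

Let $Z$ be a closed subgroup of $\mathbb T$ with Haar probability measure
$\sigma$ and let $\zeta \in Z$. For $N \in \mathbb N$ we consider on $Z^N$ the
averaging operator
\begin{equation*}
    M_N(f)(z) = \frac{1}{2N}\sum_{j=1}^N \bigl(
    f(z_1,\dotsc,\zeta z_j,\dotsc,z_N) +
    f(z_1,\dotsc,\overline\zeta z_j,\dotsc,z_N) \bigr).
\end{equation*}
It is a contraction on $L^p(Z^N)$ and self-adjoint on $L^2(Z^N)$. Tensor powers
turn points of the numerical range of $M_1$ into approximate eigenvalues of the
sequence $(M_N)$. For $a \in \mathbb C$ we write
$a^\sharp = |a|^{p-2}\overline a$, where $0^\sharp = 0$.
\begin{lem}
    \label{LemmaTensor}
    Let $v : Z \rightarrow \mathbb C \setminus \{0\}$ be continuous with
    $\norm{v}_p = 1$, and set
    \begin{equation*}
        \lambda = \int_Z M_1(v)\,v^\sharp\,d\sigma \quad \text{and} \quad
        V_N(z) = v(z_1) \dotsm v(z_N).
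    \end{equation*}
    Then $\norm{V_N}_p = 1$ and
    $\norm{M_N(V_N) - \lambda V_N}_p \longrightarrow 0$.
    \begin{proof}
        With $w = M_1(v)/v$ we have
        $M_N(V_N)(z) = V_N(z)\frac1N\sum_{j=1}^N w(z_j)$. Therefore
        \begin{equation*}
            \norm{M_N(V_N) - \lambda V_N}_p^p = \int_{Z^N}
            \Bigl| \frac1N\sum_{j=1}^N w(z_j) - \lambda \Bigr|^p
            \prod_{j=1}^N |v(z_j)|^p\,d\sigma^N(z).
        \end{equation*}
        Under the probability measure $(|v|^p\,d\sigma)^N$, the functions
        $w(z_j)$ are bounded, independent, and identically distributed with mean
        $\lambda$. By the law of large numbers, the integral tends to zero.
    \end{proof}
\end{lem}
The number $\lambda$ need not be real, if $p \neq 2$. The reason is the identity
\begin{equation}
    \label{EquImaginary}
    \Im(ba^\sharp + ab^\sharp) = \Im(b\overline a)\,
    \bigl( |a|^{p-2} - |b|^{p-2} \bigr)
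    \quad (a, b \in \mathbb C \setminus \{0\}).
\end{equation}

For the remainder of this section, let $Z = \{-1,1\}$ and $\zeta = -1$. If
$v(-1) = -it\,v(1)$ with $t > 0$, then
\begin{equation*}
    \lambda = i\,b_p(t), \quad \text{where} \quad
    b_p(t) = \frac{t^{p-1} - t}{1 + t^p}.
\end{equation*}
The function $b_p$ tends to zero at $0$ and satisfies $b_p(1/t) = -b_p(t)$. So
its range is an interval $[-\kappa_p,\kappa_p]$. The constant $\kappa_p$ is known
from estimates of the numerical index of $L^p$ \cite{MartinMeri}. We have
$\kappa_2 = 0$, and $\kappa_{p'} = \kappa_p$ because
$b_{p'}(t^{p-1}) = -b_p(t)$. For fixed $t \in (0,1)$, the number $b_p(t)$ is
strictly decreasing in $p$, since $(y - t)/(1 + ty)$ is strictly increasing in
$y = t^{p-1}$. Hence $\kappa_p$ is strictly decreasing on $(1,2]$, and in
particular $\kappa_p > 0$ for $p \neq 2$.
\begin{lem}
    \label{LemmaCube}
    Let $\kappa > 0$ and consider $R_N = \kappa^2\Id + M_N^2$ on
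    $L^p(\{-1,1\}^N)$.
    \begin{enumerate}[\upshape(a)]
        \item If $\kappa \leq \kappa_p$, there are functions $U_N$ of mean zero
            with $\norm{U_N}_p \longrightarrow 1$ and
            $\norm{R_N(U_N)}_p \longrightarrow 0$.
        \item If $\kappa > \kappa_p$, then $R_N$ is invertible and
            $\lVert R_N^{-1} \rVert_p \leq (\kappa - \kappa_p)^{-2}$.
    \end{enumerate}
    \begin{proof}
        Note that $R_N = (M_N + i\kappa\Id)(M_N - i\kappa\Id)$. In case (a) we
        can choose $v$ with $\lambda = i\kappa$, and Lemma~\ref{LemmaTensor}
        gives $\norm{R_N(V_N)}_p \longrightarrow 0$. The mean of $R_N(V_N)$ is
        $1 + \kappa^2$ times the mean of $V_N$. So the latter tends to zero, and
        we obtain $U_N$ by subtracting it from $V_N$.

        For (b), we deduce from \eqref{EquImaginary} that
        \begin{equation*}
            |\Im(ba^\sharp + ab^\sharp)| \leq
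            \bigl| |a|^{p-1}|b| - |a||b|^{p-1} \bigr|
            \leq \kappa_p(|a|^p + |b|^p) \quad (a, b \in \mathbb C).
        \end{equation*}
        Apply this to the values of a function $f$ at two points that differ
        just in the $j$th coordinate, sum over all such pairs, and average over
        $j$. The result is
        $|\Im\int M_N(f)f^\sharp\,d\sigma^N| \leq \kappa_p\norm{f}_p^p$. Thus
        \begin{equation*}
            \norm{M_N(f) \pm i\kappa f}_p\norm{f}_p^{p-1} \geq
            \Bigl| \Im\int (M_N(f) \pm i\kappa f)f^\sharp\,d\sigma^N \Bigr|
            \geq (\kappa - \kappa_p)\norm{f}_p^p.
        \end{equation*}
        Since the space is finite-dimensional, (b) follows.
    \end{proof}
\end{lem}
Fix a sequence $(N_k)_{k \geq 1}$ in which every positive integer occurs
infinitely often, and write the Cantor group as
\begin{equation*}
    D = \prod_{k=1}^\infty D_k \quad \text{with} \quad D_k = \{-1,1\}^{N_k}.
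\end{equation*}
Every non-trivial character of $D$ has a unique representation
$\eta(x) = \eta_1(x_1)\dotsm\eta_k(x_k)$ with characters $\eta_j$ of $D_j$ and
$\eta_k$ non-trivial. We call $k$ the \emph{level} of $\eta$.
\begin{lem}
    \label{LemmaDiagonal}
    Let $\psi_k$ be multipliers for the groups $D_k$ with
    $\norm{T_{\psi_k}}_p \leq K$ for all $k$. If $\psi(\eta) = \psi_k(\eta_k)$
    for all $k$ and all characters $\eta$ of level $k$, then $\psi$ is an
    $L^p$-multiplier for $D$.
    \begin{proof}
        By \eqref{EquDuality} we may assume that $p \geq 2$, and we have
        $\norm{T_{\psi_k}}_2 \leq K$. Let $\E_k$ be the conditional expectation
        with respect to $x_1, \dotsc, x_k$ and let $f$ be a trigonometric
        polynomial of mean zero. Then $d_k = \E_kf - \E_{k-1}f$ collects the
        characters of level $k$. Hence $T_\psi(f) = \sum_k g_k$, where $g_k$
        arises from $d_k$ by applying $T_{\psi_k}$ in the variable $x_k$. The
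        $g_k$ are again martingale differences. Integrating first with respect
        to $x_k$, we get
        \begin{equation*}
            \E_{k-1}|g_k|^2 \leq K^2\,\E_{k-1}|d_k|^2 \quad \text{and} \quad
            \norm{g_k}_p \leq K\norm{d_k}_p.
        \end{equation*}
        Proposition~\ref{PropositionBurkholder} now yields
        $\norm{T_\psi(f)}_p \leq c_p^2K\norm{f}_p$. The value of $\psi$ at the
        trivial character only contributes an operator of rank at most one.
    \end{proof}
\end{lem}
If $\eta$ has level $k$ and $\eta_k$ is the product of $l$ distinct coordinate
functions of $D_k$, then $M_{N_k}(\eta_k) = (1 - 2l/N_k)\eta_k$. In this
situation we set
\begin{equation*}
    \varphi(\eta) = \kappa^2 + \Bigl( 1 - \frac{2l}{N_k} \Bigr)^2,
\end{equation*}
and we let $\varphi$ take the value $\kappa^2 + 1$ at the trivial character. The
real operator with symbol $\varphi$ will be denoted by $W_\kappa$.
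\begin{theo}
    \label{TheoremCantor}
    Let $\kappa > 0$ and $1 < p < \infty$.
    \begin{enumerate}[\upshape(a)]
        \item $W_\kappa$ is bounded on $L^p(D)$, and
            $\norm{W_\kappa(s)}_p \geq \kappa^2\norm{s}_p$ for every sign $s$.
        \item If $\kappa \leq \kappa_p$, then $W_\kappa$ is nowhere bounded
            below on $L^p(D)$.
        \item If $\kappa > \kappa_p$, then $W_\kappa$ is invertible on $L^p(D)$.
    \end{enumerate}
    \begin{proof}
        Since $\norm{R_N}_p \leq \kappa^2 + 1$, part (a) follows from
        Lemma~\ref{LemmaDiagonal} and Lemma~\ref{LemmaSigns}. In case (c),
        Lemma~\ref{LemmaCube}.(b) and Lemma~\ref{LemmaDiagonal} show that
        $1/\varphi$ is an $L^p$-multiplier as well.

        For (b), let $F$ be a finite set of characters and $N \in \mathbb N$.
        Choose $k$ with $N_k = N$ which exceeds the levels of all non-trivial
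        members of $F$, and put $u(x) = U_N(x_k)$ with $U_N$ from
        Lemma~\ref{LemmaCube}.(a). As $U_N$ has mean zero, $\gamma u$ is for
        $\gamma \in F$ a combination of characters of level $k$, and
        \begin{equation}
            \label{EquProductFormula}
            W_\kappa(\gamma u)(x) = \gamma(x)\,R_N(U_N)(x_k).
        \end{equation}
        So $\norm{W_\kappa(\gamma u)}_p = \norm{R_N(U_N)}_p$ and
        $\norm{u}_p = \norm{U_N}_p$. Taking $N$ large, we obtain condition (iii)
        of Proposition~\ref{PropositionLocalization}.
    \end{proof}
\end{theo}
Binary expansions identify the measure spaces $D$ and $[0,1]$ up to null sets.
Together with the theorems of Rosenthal \cite{Rosenthal} and Randrianantoanina
\cite{Randrianantoanina} for $p = 1$ and $p = 2$, we get the complete answer to
the problem from the introduction.
\begin{cor}
    \label{CorollarySolution}
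    For $1 \leq p < \infty$, the following are equivalent:
    \begin{enumerate}[\upshape(i)]
        \item Every operator on the real space $L^p[0,1]$ that is nowhere
            bounded below is narrow.
        \item $p = 1$ or $p = 2$.
    \end{enumerate}
\end{cor}
Let $1 < p < 2$ and $\kappa = \kappa_p$. Then $W_\kappa$ is invertible on
$L^q(D)$ for $p < q < p'$ and is a counterexample for all other
$q \in (1,\infty)$. By Corollary~\ref{CorollaryLimits}, an exceptional interval
around $2$ cannot be avoided by a real, translation-invariant operator.

\section{Sums of convolution operators}

A general group has no filtration that is compatible with translations. We will
replace Lemma~\ref{LemmaDiagonal} by a statement of Littlewood--Paley type in
which the filtration is produced by a gliding hump argument.
\begin{definition}
    A bounded sequence $(\nu_n)$ in $L^1(G)$ is called \emph{concentrating}, if
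    every $\nu_n$ has mean zero and if for every neighborhood $O$ of $e_G$ all
    but finitely many $\nu_n$ vanish outside $O$.
\end{definition}
For such a sequence, the identity $\nu_n*f = \int_G (f_y - f)\nu_n(y)\,dm(y)$
and the continuity of translations show that
\begin{equation}
    \label{EquStrong}
    \norm{\nu_n*f}_r \longrightarrow 0
    \quad (f \in L^r(G),\ 1 \leq r < \infty).
\end{equation}
\begin{prop}
    \label{PropositionSums}
    Every concentrating sequence $(\nu_n)$ has a subsequence $(\nu_{n_k})$ such
    that for every $1 < q < \infty$ the operators
    $f \mapsto \sum_{k=1}^l \nu_{n_k}*f$, $l \in \mathbb N$, are uniformly
    bounded on $L^q(G)$.
    \begin{proof}
        Let $K = \sup_n\norm{\nu_n}_1$ and define
        \begin{equation*}
            C_n(f) = \nu_n*f \quad \text{and} \quad
            B_n(f) = |\nu_n|*f - \norm{\nu_n}_1f.
        \end{equation*}
        The argument for \eqref{EquStrong} shows that $C_n$, $C_n^*$, and
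        $B_n^*$ tend to zero strongly on $L^2(G)$. Each $C_n$ is compact on
        $L^2(G)$ by the Riemann--Lebesgue lemma.

        We choose $n_1 < n_2 < \dotsb$ and finite algebras of Borel sets
        $\{\emptyset,G\} = \mathcal F_0 \subset \mathcal F_1 \subset \dotsb$
        with conditional expectations $\E_k$ such that each of the operators
        \begin{equation*}
            C_{n_k}\E_{k-1}, \quad \E_{k-1}C_{n_k}, \quad \E_{k-1}B_{n_k},
            \quad C_{n_k} - \E_kC_{n_k}\E_k
        \end{equation*}
        has norm at most $2^{-k}$ on $L^2(G)$. Once $\mathcal F_{k-1}$ is given,
        the first three conditions hold for all large $n_k$ because $\E_{k-1}$
        is self-adjoint and of finite rank. The last one can then be met because
        $C_{n_k}$ is compact and the conditional expectations of the finite
        algebras containing $\mathcal F_{k-1}$ form a net that converges
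        strongly to the identity.

        Set $\varDelta_k = \E_k - \E_{k-1}$. From
        \begin{equation*}
            \E_kC_{n_k}\E_k - \varDelta_kC_{n_k}\varDelta_k
            = \E_kC_{n_k}\E_{k-1} + \E_{k-1}C_{n_k}\varDelta_k
        \end{equation*}
        we get $\norm{C_{n_k} - \varDelta_kC_{n_k}\varDelta_k}_2 \leq
        3 \cdot 2^{-k}$. On $L^1(G)$ and $L^\infty(G)$, this operator has norm
        at most $5K$ and $\E_{k-1}B_{n_k}$ has norm at most $2K$. By the
        Riesz--Thorin theorem,
        \begin{equation}
            \label{EquSummable}
            \sum_{k=1}^\infty
            \norm{C_{n_k} - \varDelta_kC_{n_k}\varDelta_k}_r < \infty
            \quad \text{and} \quad
            \beta_r = \sum_{k=1}^\infty \norm{\E_{k-1}B_{n_k}}_r < \infty
        \end{equation}
        for every $1 < r < \infty$.

        In view of \eqref{EquDuality}, it is enough to consider $q > 2$. Let
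        $\norm{f}_q \leq 1$, $d_k = \varDelta_k(f)$, and
        $g_k = \varDelta_kC_{n_k}(d_k)$. By \eqref{EquSummable}, it remains to
        bound $\lVert \sum_{k=1}^l g_k \rVert_q$ independently of $f$ and $l$.
        We have $\norm{g_k}_q \leq 2K\norm{d_k}_q$. The inequality
        $\E_{k-1}|\varDelta_k(h)|^2 \leq \E_{k-1}|h|^2$, valid for all
        $h \in L^2(G)$, and the Cauchy--Schwarz inequality give
        \begin{align*}
            \E_{k-1}|g_k|^2 &\leq \E_{k-1}|\nu_{n_k}*d_k|^2
                \leq K\,\E_{k-1}\bigl( |\nu_{n_k}|*|d_k|^2 \bigr)\\
            &\leq K^2\,\E_{k-1}|d_k|^2
                + K\bigl| \E_{k-1}B_{n_k}(|d_k|^2) \bigr|.
        \end{align*}
        Since $\norm{d_k}_q \leq 2$, it follows that
        \begin{equation*}
            \Bigl\lVert \sum_{k=1}^l \E_{k-1}|g_k|^2 \Bigr\rVert_{q/2} \leq
            K^2\Bigl\lVert \sum_{k=1}^l \E_{k-1}|d_k|^2 \Bigr\rVert_{q/2}
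            + 4K\beta_{q/2}.
        \end{equation*}
        Both $(d_k)$ and $(g_k)$ are martingale difference sequences, and
        $\lVert \sum_{k=1}^l d_k \rVert_q \leq 2$. Applying
        Proposition~\ref{PropositionBurkholder} to each of them, we obtain the
        required bound.
    \end{proof}
\end{prop}

\section{Arbitrary compact abelian groups}

We first carry Lemma~\ref{LemmaTensor} over to $G$. The tensor power becomes a
kind of Riesz product, and the steps of the random walk can be made arbitrarily
short.
\begin{lem}
    \label{LemmaTransplant}
    Let $p \neq 2$. There is $\lambda \in \mathbb C \setminus \mathbb R$ with
    the following property. For every open neighborhood $O$ of $e_G$ and every
    $\delta > 0$ there are a symmetric probability measure $\mu$ with finite
    support in $O$ and $u \in C(G)$ with $\norm{u}_p = 1$ and
    $\norm{\mu*u - \lambda u}_p < \delta$.
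    \begin{proof}
        If $\{\gamma \in \varGamma : \gamma^r = 1\}$ is infinite for some prime
        $r$, let $\varGamma_0$ be this subgroup and let $Z$ be the group of
        $r$th roots of unity. Otherwise let $\varGamma_0 = \varGamma$ and
        $Z = \mathbb T$. In both cases, the members of $\varGamma_0$ take their
        values in $Z$. Call an integer $l$ \emph{essential}, if $z \mapsto z^l$
        is non-trivial on $Z$. For essential $l$, the map
        $\gamma \mapsto \gamma^l$ is finite-to-one on $\varGamma_0$: it is
        injective in the first case and a composition of homomorphisms with
        finite kernels in the second. Hence every sequence $(\eta_n)$ of
        distinct elements of $\varGamma_0$ satisfies
        \begin{equation}
            \label{EquEquidistribution}
            \int_G f \cdot (g \circ \eta_n)\,dm \longrightarrow
            \int_G f\,dm \int_Z g\,d\sigma \quad (f \in L^1(G),\ g \in C(Z)).
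        \end{equation}
        Indeed, it suffices to check this for $g(z) = z^l$ with essential $l$,
        and then it is the Riemann--Lebesgue lemma.

        Fix $\zeta \in Z \setminus \{1\}$ and let $v(z) = c\exp((1 + i)\Re z)$,
        where $c > 0$ is such that $\norm{v}_p = 1$. The number $\lambda$ of
        Lemma~\ref{LemmaTensor} equals
        \begin{equation*}
            \frac12\int_Z \bigl( v(\zeta z)v(z)^\sharp
            + v(z)v(\zeta z)^\sharp \bigr)\,d\sigma(z).
        \end{equation*}
        Write $a = \Re z$ and $b = \Re(\zeta z)$. By \eqref{EquImaginary}, the
        imaginary part of the integrand is
        \begin{equation*}
            c^pe^{a+b}\sin(b - a)\bigl( e^{(p-2)a} - e^{(p-2)b} \bigr).
        \end{equation*}
        This continuous function of $z$ vanishes where $a = b$. Since
        $|b - a| < \pi$, it has the sign of $2 - p$ at all other points, and
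        $z = 1$ is one of them. So $\lambda$ is not real.

        Now let $O$ and $\delta$ be given. We may assume that $O$ is symmetric.
        Fix $N$ with $\norm{M_N(V_N) - \lambda V_N}_p < \delta$. For
        $L \in \mathbb N$ and $\beta > 0$, we claim that there are
        $\gamma_1, \dotsc, \gamma_N \in \varGamma_0$ and
        $x_1, \dotsc, x_N \in O$ such that
        \begin{enumerate}[\upshape(i)]
            \item $|\gamma_j(x_j) - \zeta| < \beta$, and
                $|\gamma_k(x_j) - 1| < \beta$ for $k \neq j$;
            \item $\gamma_1^{l_1}\dotsm\gamma_j^{l_j} \neq 1$ whenever
                $j \leq N$, $|l_1|, \dotsc, |l_j| \leq L$, and $l_j$ is
                essential.
        \end{enumerate}
        Suppose that $\gamma_k$ and $x_k$ have been chosen for $k < j$. By
        compactness of $\mathbb T^{j-1}$, there is an infinite subset of
        $\varGamma_0$ any two members of which differ by less than $\beta$ at
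        $x_1, \dotsc, x_{j-1}$. Dividing by one member, we get distinct
        $\eta_n \in \varGamma_0$ with $|\eta_n(x_k) - 1| < \beta$ for $k < j$.
        The set
        \begin{equation*}
            O_j = \{ x \in O : |\gamma_k(x) - 1| < \beta \text{ for } k < j \}
        \end{equation*}
        is open and contains $e_G$. Apply \eqref{EquEquidistribution} to
        $f = \chi_{O_j}$ and $g(z) = \max\{\beta - |z - \zeta|, 0\}$. It follows
        that for all large $n$ there is $x_j \in O_j$ with
        $|\eta_n(x_j) - \zeta| < \beta$. Condition (ii) excludes only finitely
        many candidates for $\gamma_j$. So we can take $\gamma_j = \eta_n$ with
        large $n$, and the claim is proved.

        Consider the homomorphism
        $\varPhi = (\gamma_1, \dotsc, \gamma_N) : G \rightarrow Z^N$ and set
        \begin{equation*}
            u_0 = V_N \circ \varPhi \quad \text{and} \quad
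            \mu = \frac{1}{2N}\sum_{j=1}^N (\delta_{x_j} + \delta_{-x_j}).
        \end{equation*}
        By (i) and the uniform continuity of $V_N$, the function
        $\mu*u_0 - M_N(V_N) \circ \varPhi$ is uniformly as small as we wish, if
        $\beta$ is small. By (ii), we have
        $\int_G g \circ \varPhi\,dm = \int_{Z^N} g\,d\sigma^N$ for every
        monomial $g(z) = z_1^{l_1}\dotsm z_N^{l_N}$ with all $|l_j| \leq L$.
        The continuous functions $|V_N|^p$ and $|M_N(V_N) - \lambda V_N|^p$ are
        uniform limits of combinations of monomials. Consequently, as
        $L \rightarrow \infty$ and $\beta \rightarrow 0$,
        \begin{equation*}
            \norm{u_0}_p \longrightarrow 1 \quad \text{and} \quad
            \norm{\mu*u_0 - \lambda u_0}_p \longrightarrow
            \norm{M_N(V_N) - \lambda V_N}_p < \delta.
        \end{equation*}
        For suitable $L$ and $\beta$ we can thus take $u = u_0/\norm{u_0}_p$.
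    \end{proof}
\end{lem}
\begin{lem}
    \label{LemmaBlocks}
    Let $p \neq 2$ and $\varepsilon > 0$. There is a constant $K$ such that for
    every open neighborhood $O$ of $e_G$ and every $\delta > 0$ there are
    $\nu \in L^1(G)$ and $u \in L^p(G)$ with the following properties:
    \begin{enumerate}[\upshape(i)]
        \item $\nu$ vanishes outside $O$, has mean zero, and
            $\norm{\nu}_1 \leq K$;
        \item $\hat\nu$ is even and $0 \leq \hat\nu \leq \varepsilon$;
        \item $\norm{u}_p = 1$ and $\norm{\nu*u - u}_p \leq \delta$.
    \end{enumerate}
    \begin{proof}
        Take $\lambda$ from Lemma~\ref{LemmaTransplant}. The compact set
        $[-1,1] \cup \{\lambda,\overline\lambda\}$ has connected complement. By
        Runge's theorem, there are polynomials $P_n$ that tend to zero uniformly
        on $[-1,1]$ and to $1/(1 - z)$ at $z = \lambda$ and
        $z = \overline\lambda$. This remains true, if we replace their
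        coefficients by the real parts. Since $\lambda$ is not real, we can add
        real polynomials of degree at most one that tend to zero and achieve
        $P_n(\lambda) = 1/(1 - \lambda)$. For large $n$, the real polynomial
        $Q(z) = (1 - z)^2P_n(z)^2$ then satisfies
        \begin{equation*}
            Q(1) = 0, \quad Q(\lambda) = 1, \quad \text{and} \quad
            0 \leq Q \leq \varepsilon \text{ on } [-1,1].
        \end{equation*}
        Write $Q(z) - 1 = Q_1(z)(z - \lambda)$, and let $K$ and $K_1$ be the
        sums of the moduli of the coefficients of $Q$ and $Q_1$.

        Given $O$ and $\delta$, pick an open neighborhood $O'$ of $e_G$ whose
        $(2 + \deg Q)$-fold sum lies in $O$. Lemma~\ref{LemmaTransplant}
        provides $\mu$ supported in $O'$ and a normalized $u$ with
        $K_1\norm{\mu*u - \lambda u}_p \leq \delta/2$. Choose a symmetric open
        neighborhood $W \subset O'$ of $e_G$ so small that
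        $\rho = \chi_W*\chi_W/m(W)^2$ satisfies
        $K\norm{\rho*u - u}_p \leq \delta/2$. Set $\nu = Q(\mu)*\rho$, where
        powers are taken with respect to convolution. Then
        $\hat\nu = Q(\hat\mu)\hat\rho$, and $\hat\mu$ and $\hat\rho$ are even
        with values in $[-1,1]$ and $[0,1]$, respectively. This gives (i) and
        (ii). Finally,
        \begin{equation*}
            \nu*u - u = Q(\mu)*(\rho*u - u) + Q_1(\mu)*(\mu*u - \lambda u),
        \end{equation*}
        which gives (iii).
    \end{proof}
\end{lem}
\begin{theo}
    \label{TheoremAllGroups}
    Let $G$ be an infinite, compact abelian group, let $1 < p < \infty$ with
    $p \neq 2$, and let $0 < \varepsilon < 1$. There is an even function
    $\varphi : \varGamma \rightarrow [1 - \varepsilon, 1]$ with the following
    properties:
    \begin{enumerate}[\upshape(a)]
        \item For every $1 < q < \infty$, the operator $T_\varphi$ is bounded on
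            $L^q(G)$ and satisfies
            $\norm{T_\varphi(s)}_q \geq (1 - \varepsilon)\norm{s}_q$ for all
            signs $s$.
        \item $T_\varphi$ is nowhere bounded below on $L^p(G)$.
    \end{enumerate}
    \begin{proof}
        The estimate for signs will follow from Lemma~\ref{LemmaSigns}, so we
        only have to take care of boundedness and of (b).

        Suppose first that $G$ is metrizable. By Lemma~\ref{LemmaBlocks}, there
        are a concentrating sequence $(\nu_n)$ with $\norm{\nu_n}_1 \leq K$ and
        normalized functions $u_n \in L^p(G)$ such that $\hat\nu_n$ is even,
        $0 \leq \hat\nu_n \leq \varepsilon/2$, and
        $\norm{\nu_n*u_n - u_n}_p \longrightarrow 0$. Using \eqref{EquStrong},
        we pass to a subsequence with
        \begin{equation}
            \label{EquAlmostDisjoint}
            \norm{\nu_l*\nu_n}_1 \leq \varepsilon^2\,4^{-n-1}
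            \quad (1 \leq l < n).
        \end{equation}
        All these properties are inherited by further subsequences. We may
        therefore assume that the conclusion of
        Proposition~\ref{PropositionSums} holds for $(\nu_n)$ itself.

        Fix $\gamma \in \varGamma$. The non-negative numbers $\hat\nu_n(\gamma)$
        tend to zero and so attain their maximum at some index $l$. For
        $n \neq l$, we get from \eqref{EquAlmostDisjoint} that
        $\hat\nu_n(\gamma)^2 \leq \hat\nu_l(\gamma)\hat\nu_n(\gamma) \leq
        \varepsilon^2\,4^{-n-1}$. Hence
        $\sum_n\hat\nu_n(\gamma) \leq \varepsilon$, and
        \begin{equation*}
            \varphi = 1 - \sum_{n=1}^\infty \hat\nu_n
        \end{equation*}
        is an even function with values in $[1 - \varepsilon, 1]$. It is an
        $L^q$-multiplier for all $1 < q < \infty$, because the operators given
        by the partial sums are uniformly bounded and converge on trigonometric
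        polynomials.

        Let us verify condition (iii) of
        Proposition~\ref{PropositionLocalization} for $T = T_\varphi$. Fix
        $\gamma \in \varGamma$ and put $f_n = \gamma u_n$. We have
        $\nu_n*f_n = \gamma \cdot ((\overline\gamma\nu_n)*u_n)$ and
        $\norm{\overline\gamma\nu_n - \nu_n}_1 \longrightarrow 0$. Therefore
        $g_n = f_n - \nu_n*f_n$ tends to zero in $L^p(G)$. A comparison of
        Fourier coefficients shows that
        \begin{equation*}
            T(f_n) = T(g_n) + \nu_n*g_n - \sum_{l \neq n}\nu_l*\nu_n*f_n,
        \end{equation*}
        and \eqref{EquAlmostDisjoint} yields
        \begin{equation*}
            \norm{T(\gamma u_n)}_p \leq (\norm{T}_p + K)\norm{g_n}_p + n4^{-n}
            \longrightarrow 0.
        \end{equation*}
        Since $\gamma$ was arbitrary, this proves (b) in the metrizable case.

        In general, embed a countably infinite subgroup of $\varGamma$ into a
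        countable divisible group and extend the embedding to a homomorphism on
        $\varGamma$. If $\varLambda$ is its kernel, then $\varGamma/\varLambda$
        is countably infinite. So the annihilator $H$ of $\varLambda$ is an
        infinite, metrizable, closed subgroup of $G$. Let $\psi$ be the
        multiplier just constructed for $H$ and define
        $\varphi(\gamma) = \psi(\gamma|_H)$ and $T = T_\varphi$. For a
        trigonometric polynomial $f$ on $G$ and $x \in G$, let $f^x$ be the
        function $y \mapsto f(x + y)$ on $H$. Then $T(f)^x = T_\psi(f^x)$, and
        \begin{equation}
            \label{EquCosets}
            \int_B |f|^q\,dm = \int_B \norm{f^x}_{L^q(H)}^q\,dm(x)
        \end{equation}
        for every open set $B$ with $B + H = B$. Taking $B = G$, we see that $T$
        is bounded on $L^q(G)$ for all $1 < q < \infty$.

        Fix a finite set $F \subset \varGamma$ containing the trivial character
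        and $\delta > 0$. Every character of $H$ extends to $G$. So
        Proposition~\ref{PropositionLocalization}, applied to $T_\psi$, gives a
        trigonometric polynomial $f$ on $G$ for which
        \begin{equation*}
            B = \bigl\{ x \in G : \norm{T(\gamma f)^x}_{L^p(H)} <
            \delta\norm{f^x}_{L^p(H)} \text{ for all } \gamma \in F \bigr\}
        \end{equation*}
        contains $e_G$. This set is open and $B + H = B$. Hence $\chi_B$ is a
        limit in $L^p(G)$ of trigonometric polynomials with spectrum in
        $\varLambda$. As $\varphi$ is constant on the cosets of $\varLambda$, it
        follows that $T(\gamma\chi_Bf) = \chi_BT(\gamma f)$. By
        \eqref{EquCosets}, the function $u = \chi_Bf$ is non-zero and satisfies
        $\norm{T(\gamma u)}_p < \delta\norm{u}_p$ for all $\gamma \in F$. One
        more application of Proposition~\ref{PropositionLocalization} proves
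        (b).
    \end{proof}
\end{theo}
In particular, the problem already has a negative answer for Fourier multipliers
on the circle group, even for those that differ from the identity by an
operator of arbitrarily small norm on $L^2(\mathbb T)$.

\section{Rearrangement-invariant spaces}

In this section, $X$ is a separable, real, rearrangement-invariant function
space on $[0,1]$ with Boyd indices $p_X \leq q_X$
\cite[Sections~2.a and 2.b]{LT}. Its norm depends only on distributions, so it
makes sense for functions on any probability space. We regard $X$ as a space of
functions on $D$ and write $X(A)$ for the band of functions that vanish outside
$A$. The link with $L^p$ is provided by the following version of Krivine's
theorem \cite[Theorem~2.b.6]{LT}.
\begin{prop}
    \label{PropositionKrivine}
    Let $p \in \{p_X,q_X\}$ be finite. For every $n \in \mathbb N$ there are
    disjointly supported and identically distributed $f_1, \dotsc, f_n \in X$
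    with
    \begin{equation*}
        \frac12\Bigl( \sum_{j=1}^n |a_j|^p \Bigr)^{1/p} \leq
        \Bigl\lVert \sum_{j=1}^n a_jf_j \Bigr\rVert_X \leq
        2\Bigl( \sum_{j=1}^n |a_j|^p \Bigr)^{1/p}
        \quad (a_1, \dotsc, a_n \in \mathbb R).
    \end{equation*}
\end{prop}
As in \cite[Section~5]{Luecking}, we will multiply a test function on one factor
of a product group by a suitable function on the other factors.
\begin{theo}
    \label{TheoremRI}
    Suppose that $1 < p_X \leq q_X < \infty$ and that one of the Boyd indices,
    say $p$, is different from $2$. If $0 < \kappa \leq \kappa_p$, then
    $W_\kappa$ is bounded on $X$ and satisfies
    $\norm{W_\kappa(s)}_X \geq \kappa^2\norm{s}_X$ for all signs $s$, but it is
    not bounded below on any band $X(A)$ with $m(A) > 0$.
    \begin{proof}
        Write $T = W_\kappa$. This operator is bounded on all spaces $L^q(D)$
        with $1 < q < \infty$ and hence on $X$ by Boyd's interpolation theorem
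        \cite[Theorem~2.b.11]{LT}. Let $s$ be a sign on $A$ with $m(A) > 0$. The
        proof of Lemma~\ref{LemmaSigns} shows that the average of $|T(s)|$ over
        $A$ is at least $\kappa^2$. Conditional expectations are contractive on
        $X$ \cite[Theorem~2.a.4]{LT}, and so
        $\norm{T(s)}_X \geq \kappa^2\norm{\chi_A}_X = \kappa^2\norm{s}_X$.

        Fix $A$ with $m(A) > 0$ and $\delta > 0$. Taking real or imaginary parts
        in Lemma~\ref{LemmaCube}.(a), we find $N$ and a non-zero, real-valued
        function $u$ of mean zero on $\{-1,1\}^N$ with
        $\norm{R_N(u)}_p \leq \delta\norm{u}_p$. Let $f_1, \dotsc, f_n$ be as in
        Proposition~\ref{PropositionKrivine} with $n = 2^N$. Selecting them from
        a much larger family of the same kind, we can arrange that the union of
        their supports has measure at most $m(A)$. So there is $g \in X(A)$ with
        the same distribution as $f_1 + \dotsb + f_n$. If $w$ is a function on
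        $\{-1,1\}^N$ with real values $a_1, \dotsc, a_n$, then
        $(g \otimes w)(x,z) = g(x)w(z)$ has the same distribution as
        $\sum_j a_jf_j$. Therefore
        \begin{equation*}
            \norm{g \otimes R_N(u)}_X \leq 4\delta\norm{g \otimes u}_X
            \quad \text{and} \quad \norm{g \otimes u}_X > 0.
        \end{equation*}

        Let $\beta > 0$. Since $X$ is separable, there is a function $h$
        depending on finitely many coordinates with $\norm{g - h}_X \leq \beta$.
        Choose $k$ with $N_k = N$ such that $h$ depends only on
        $x_1, \dotsc, x_{k-1}$, and set $\tilde u(x) = u(x_k)$. Then $h\tilde u$
        is distributed like $h \otimes u$ and, as in \eqref{EquProductFormula},
        $T(h\tilde u)$ is distributed like $h \otimes R_N(u)$. For the function
        $f = g\tilde u \in X(A)$ we thus get
        \begin{align*}
            \norm{f}_X &\geq \norm{g \otimes u}_X - 2\beta\norm{u}_\infty
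            \shortintertext{and}
            \norm{T(f)}_X &\leq \norm{g \otimes R_N(u)}_X
                + \beta\norm{R_N(u)}_\infty
                + \beta\norm{T}_{X \rightarrow X}\norm{u}_\infty.
        \end{align*}
        If $\beta$ is small enough, then $f \neq 0$ and
        $\norm{T(f)}_X \leq 5\delta\norm{f}_X$.
    \end{proof}
\end{theo}
The theorem applies, for instance, to the Lorentz spaces $L^{p,r}[0,1]$ with
$1 < p < \infty$, $p \neq 2$, and $1 \leq r < \infty$. The spaces $L^1[0,1]$ and
$L^2[0,1]$ show that restrictions on the Boyd indices are necessary. We do not
know whether these two are, up to equivalence of norms, the only separable
rearrangement-invariant spaces in which Rosenthal's characterization holds.

\end{document}
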